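# Optimal double robust inference for GMM

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the power envelope for tests on the pseudo-true value in the generalized method of moments (GMM) when both misspecification and weak identification are allowed, and we construct a test that attains it. The results hold in the Gaussian limit experiment for any non-singular covariance matrix. They cover the continuous updating objective function and every fixed weight matrix, and they need no invariance restriction. For a scalar parameter, one exactly unbiased test is uniformly most powerful among all unbiased tests, up to an error that vanishes as the number of moments, the identification strength or the amount of misspecification increases. The double robust Lagrange multiplier test of Kleibergen and Zhan (2025) can fall thirty percentage points short of the envelope. In the homoskedastic model, a degrees of freedom correction closes this gap and preserves the $\chi^2$ bound exactly.

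## 1 Introduction

Twenty years ago, Andrews et al. (2006) completed a line of research on weak instruments that began with size and ended with power. For the homoskedastic linear instrumental variables (IV) regression model with one endogenous variable, they derived the power envelope of invariant similar tests. They found the conditional likelihood ratio test of Moreira (2003) to be close to it; see also Andrews and Stock (2007) and, for qualifications, Andrews et al. (2019). Outside this model much less is settled. A uniformly most powerful unbiased test exists under exact identification, see Moreira (2009). With overidentification and heteroskedasticity, however, tests have to trade off different alternatives and score tests can have very low power, see Andrews (2016) and Moreira et al. (2026).

All of this work assumes that the moment equations hold. When they do not, inference concerns the pseudo-true value, which minimizes the population objective function, see Hall and Inoue (2003). Kleibergen and Zhan (2025), henceforth KZ, propose the double robust Lagrange multiplier (DRLM) test for the pseudo-true value of the continuous updating estimator (CUE) under weak identification. They ask whether a power envelope can be constructed under misspecification and whether their test can be improved. Both questions are left open, even for the homoskedastic one factor model.

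For the two stage least squares estimand, Ding and Yap (2026) give size correct tests and establish efficiency under strong identification. The closest optimality result is due to Yap (2024). With many instruments and heterogeneous effects, his jackknife score test is asymptotically best among unbiased tests that depend on three specified statistics, at alternatives where heterogeneity is present. This does not bound what the remaining information in the data can achieve, and it excludes correctly specified alternatives.

We answer both questions of KZ for general GMM. The envelope applies to all unbiased tests and to every single alternative, correctly specified or not. It is the power of the two-sided normal test whose non-centrality is the population score divided by the standard deviation of its unbiased estimator. For a scalar parameter, one test attains it at all alternatives. In this sense, allowing for misspecification returns an overidentified model to the optimality theory of an exactly identified one. The error bounds are non-asymptotic, and their constants depend neither on the number of moments nor on the covariance matrix.

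The bound rests on a least favorable distribution that is supported on complex values of the parameters. That similar tests are constrained at complex parameter values goes back to Linnik (1968). The comparison of mixtures through two independent draws is the second moment method, see Ingster and Suslina (2003). The attaining test combines the differential operators of Wijsman (1958) with an equation of the type used by Stein (1972). Its variance correction is related to those of Newey and Windmeijer (2009) and Yap (2024). Our contribution is the sharp envelope and its attainment uniformly in the dimension, together with an exact $\chi^2$ bound for the homoskedastic model.

The second section states the testing problem and the third derives the envelope. The fourth section introduces the tests that attain it. The fifth section treats the homoskedastic model, where we also bound the power of tests that are not similar. The sixth section concludes. Proofs are in the Appendix.

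## 2 The testing problem under potential misspecification

Let $f_T(\theta)$ be a $k$-dimensional sample moment with mean $\mu_f(\theta)$, where $\theta$ is $m\times1$ and $k>m$. Let $V_{ff}(\theta)$ be the covariance matrix of $\sqrt T f_T(\theta)$. The pseudo-true value $\theta^*$ minimizes
$$Q_p(\theta)=\mu_f(\theta)'W(\theta)\mu_f(\theta),$$
where either $W(\theta)=V_{ff}(\theta)^{-1}$, which gives the CUE, or $W$ is a known constant positive definite matrix. We test H$_0:\theta^*=\theta_0$ at level $\alpha\in(0,1)$.

Put $X=\sqrt T\,W(\theta_0)^{1/2}f_T(\theta_0)$ and $Y=\sqrt T\,W(\theta_0)^{1/2}\hat D(\theta_0)$. For a constant weight matrix, $\hat D$ is the sample Jacobian. For the CUE, it is the sample Jacobian minus its regression on $f_T$, as in Kleibergen (2005). With $\mu$ and $D$ the means of $X$ and $Y$, the derivative of $\frac T2Q_p$ at $\theta_0$ is the score $s=D'\mu$. We work in the limit experiment, in which the sample moments are normal with known covariance matrix.

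**Assumption 1.** *We observe $x\sim N(\xi,I_n)$ with $\xi\in\mathbb R^n$ unrestricted. The pair $(X,Y)$ is a known linear function of $x$ and has a non-singular covariance matrix.*

Besides $(X,Y)$, the vector $x$ may contain the sample moments at any number of other parameter values. Let $\mathcal H_0$ be the set of $\xi$ for which H$_0$ holds.

**Assumption 2.** *The set $\mathcal H_0$ is contained in $\mathcal N=\{\xi:s(\xi)=0\}$ and contains a non-empty relatively open subset of $\mathcal N$.*

Assumption 2 only requires that identification is possible. Suppose $\mu_f(\theta)$ is linear in $\xi$, both $\mu_f$ and $W$ are twice continuously differentiable, and $\theta_0$ is interior to a compact parameter region. Suppose also that at some $\xi_0$ the moment equations hold only at $\theta_0$, with a Jacobian of full rank. For $\xi$ near $\xi_0$, the function $Q_p$ is then strictly convex on a fixed ball around $\theta_0$ and exceeds $Q_p(\theta_0)$ outside it. Hence $s(\xi)=0$ makes $\theta_0$ the unique minimizer. For linear moment equations on $\mathbb R^m$ the conclusion is the same, since $Q_p$ is either convex or extends continuously to projective space.

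Each element of the score is a quadratic form, $s_j(\xi)=\frac12\xi'A_j\xi$. The symmetric matrices $A_1,\dots,A_m$ are known and linearly independent. Write $A(t)=\sum_jt_jA_j$ and $K_{ij}=\frac12\operatorname{tr}(A_iA_j)$. The unbiased estimator $S$ of $s$, its covariance matrix $\Xi$ and the unbiased estimator $\hat\Xi$ of $\Xi$ are
$$S_j=\tfrac12(x'A_jx-\operatorname{tr}A_j),\qquad \Xi_{ij}=\xi'A_iA_j\xi+K_{ij},\qquad \hat\Xi_{ij}=x'A_iA_jx-K_{ij}.\tag{1}$$
Our results involve two functions of $\xi$:
$$\Delta^2=s'\Xi^{-1}s,\qquad r=\min_{t\ne0}\frac{t'\Xi t}{\|A(t)\|^2},\tag{2}$$
with $\|\cdot\|$ the operator norm. We call $\Delta^2$ the non-centrality and $r$ the information index.

### 2.1 Running example 1: Linear asset pricing model

Consider $k$ test assets and one factor with variance $Q$. The errors are i.i.d. with covariance matrix $\Omega$. Let $\bar R$ be the mean returns, $\hat\beta$ the estimated betas and $\theta_0$ the hypothesized risk premium. After multiplying $Y$ by a scalar, which leaves (2) unchanged,
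$$X=\frac{\sqrt T\,\Omega^{-1/2}(\bar R-\hat\beta\theta_0)}{(1+\theta_0^2/Q)^{1/2}}\sim N(\mu,I_k),\qquad Y=-\frac{\sqrt T\,\Omega^{-1/2}(\hat\beta Q+\bar R\theta_0)}{(Q+\theta_0^2)^{1/2}}\sim N(D,I_k),\tag{3}$$
and $X$ and $Y$ are independent. KZ show that $\theta_0$ minimizes the CUE objective function when $\mu'D=0$ and $|\mu|\le|D|$. Under H$_0$, $|\mu|^2$ measures misspecification and $|D|^2$ measures identification strength. Here
$$S=X'Y,\qquad K=k,\qquad r=\Xi=k+|\mu|^2+|D|^2.$$
The homoskedastic linear IV regression model with one endogenous variable has the same form.

### 2.2 Running example 2: Linear IV regression model

Now allow for heteroskedasticity and $m$ endogenous variables. For the CUE, $X\sim N(\mu,I_k)$ is independent of $Y$. If $\operatorname{vec}(Y)$ has covariance matrix $\Sigma$, with $k\times k$ blocks $\Sigma_{ij}$ and eigenvalues in $[\sigma_-,\sigma_+]$, then
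$$S=Y'X,\qquad \hat\Xi_{ij}=(Y'Y)_{ij}+X'\Sigma_{ij}X-\operatorname{tr}\Sigma_{ij},\qquad r\ge\frac{\sigma_-(k+|\mu|^2)+\lambda_{\min}(D'D)}{\sigma_+}.\tag{4}$$
These formulas also hold in nonlinear GMM. For given $\sigma_-$ and $\sigma_+$, the index $r$ is large as soon as one of the number of moments, the misspecification and the identification strength is large. A large $r$ thus does not require identification.

With the two stage least squares weight matrix and fixed instruments, $\theta^*$ is the two stage least squares estimand. In that case $X$ and $Y$ are correlated, and the trace in (1) removes the many instrument bias of the score.

## 3 Power envelope

A test is a measurable function $\varphi(x)\in[0,1]$, with power function $\pi(\xi)=E_\xi\varphi$. It is size correct if $\pi\le\alpha$ on $\mathcal H_0$, and similar if $\pi=\alpha$ on $\mathcal H_0$. It is unbiased if it is size correct and $\pi\ge\alpha$ outside $\mathcal H_0$. Every power function extends to an entire function on $\mathbb C^n$.

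**Theorem 1:** *Under Assumptions 1 and 2, a similar test has $\pi(\xi)=\alpha$ at every $\xi\in\mathbb C^n$ with $s(\xi)=0$. An unbiased test is similar and also has $\nabla\pi(\xi)=0$ at these points.*

**Proof.** See the Appendix. ∎

Score tests have no power at the other stationary points of the objective function. Under correct specification, the conditional likelihood ratio test repairs this and remains similar. Theorem 1 shows that no similar test can do so once misspecification is allowed.

Let $z_\alpha$ and $c_m$ be the $1-\alpha$ quantiles of $N(0,1)$ and $\chi^2(m)$. Let $G_m(\Delta^2)$ be the probability that a non-central $\chi^2(m,\Delta^2)$ variable exceeds $c_m$.

**Theorem 2:** *Under Assumptions 1 and 2, for each $M$ there is a constant $C$, depending only on $(m,\alpha,M)$, such that at every $\xi$ with $\Delta\le M$:*

**a.** *Every similar test has $\pi(\xi)\le\Phi(\Delta-z_\alpha)+Cr^{-1/4}$.*

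**b.** *Every unbiased test has $\pi(\xi)\le G_1(\Delta^2)+Cr^{-1/4}$.*

**Proof.** See the Appendix. ∎

The test in Theorem 2 may be designed for the particular $\xi$, so it may use the true directions of $\mu$ and $D$ and any feature of the covariance matrix.

The bound does not follow from the distance between $\xi$ and the null. In (3), take $\mu=D$ with $|\mu|^2=d\sqrt k$, which is a correctly specified model. The distance from $\xi$ to $\mathcal N$ grows like $k^{1/4}$. Yet $\Delta\to d$, so the power of every similar test stays bounded away from one.

## 4 Efficient double robust score test

### 4.1 ELM statistic

**Definition 1.** The efficient Lagrange multiplier (ELM) statistic is $ELM=S'\hat\Xi^{-1}S$ if $\hat\Xi$ is positive definite, and zero otherwise.

For the CUE, the statistic of KZ is $DRLM=S'(\hat\Xi+K)^{-1}S$. The ELM statistic removes the part of the variance that the DRLM statistic counts twice.

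**Theorem 3:** *Under Assumption 1, there is a constant $C$, depending only on $(m,\alpha)$, such that for all $\xi$,*
$$|\Pr[ELM>c_m]-G_m(\Delta^2)|\le Cr^{-1/4}.$$
*For the CUE with $m=1$,*
$$\big|\Pr[DRLM>c_1]-\Pr[\chi^2(1,\Delta^2)>(1+K/\Xi)c_1]\big|\le Cr^{-1/4}.$$

**Proof.** See the Appendix. ∎

In the example after Theorem 2, $K/\Xi\to1$. At the 5% level and $d=2.37$, the limiting power is 66% for the ELM test and 34% for the DRLM test.

### 4.2 Size of the test

Theorem 3 controls size only up to an error term. The next theorem removes this error. By John's ellipsoid theorem there is a known matrix $\Gamma$ with
$$\|A(t)\|^2\le t'\Gamma t\le m\|A(t)\|^2\quad\text{for all }t.$$
For $m=1$ we can take $\Gamma=\|A_1\|^2$. Put $\hat r=1/\operatorname{tr}(\hat\Xi^{-1}\Gamma)$ if $\hat\Xi$ is positive definite and $\operatorname{tr}(\hat\Xi^{-1}K)\le2m$. Put $\hat r=0$ otherwise.

**Theorem 4:** *Under Assumptions 1 and 2, there are positive constants $r_0$, $C_0$ and $C$, depending only on $(m,\alpha)$, such that:*

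**a.** *The test that rejects when $\hat r\ge r_0$ and $ELM>c_m+C_0\hat r^{-1/4}$ has $\pi\le\alpha$ on $\mathcal N$, so it is size correct.*

**b.** *The randomized test $\varphi^*$ in (14) has $\pi=\alpha$ on $\mathcal N$ and $\pi\ge\alpha$ everywhere, so it is similar and unbiased.*

**c.** *Both tests satisfy $|\pi(\xi)-G_m(\Delta^2)|\le Cr^{-1/4}$ for all $\xi$.*

**Proof.** See the Appendix. ∎

### 4.3 Optimality

Let $\Pi(\xi)$ be the supremum of $\pi(\xi)$ over all unbiased tests. Theorems 2 and 4 combine into our main result.

**Corollary 1.** *Under Assumptions 1 and 2, there is a function $\delta$, depending only on $(m,\alpha)$ and with $\delta(r)\to0$ as $r\to\infty$, such that*
$$|\Pi(\xi)-G_1(\Delta^2)|\le\delta(r)\quad\text{for all }\xi.$$
*When $m=1$, both tests of Theorem 4 have power at least $\Pi(\xi)-\delta(r)$ for all $\xi$.*

**Proof.** The upper bound on $\Pi$ follows from Theorem 2b when $\Delta\le M$. When $\Delta>M$, we have $\Pi-G_1(\Delta^2)\le1-G_1(M^2)$. Now let $M$ increase slowly with $r$.

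The lower bound is trivial when $\Delta=0$. Otherwise apply Theorem 4b, whose proof only uses linear independence of the $A_j$, to the single matrix $A(t)$ with $t=\Xi^{-1}s(\xi)$. The resulting test is unbiased for H$_0$. At $\xi$, its non-centrality is $\Delta^2$ and its information index is at least $r$. The last claim follows from Theorem 4c. ∎

For $m>1$, the test that attains the envelope depends on the direction of the alternative, as it does for the mean of a normal vector. The ELM test then has the power function of the usual $\chi^2(m)$ test in that model.

## 5 Homoskedastic model

We return to model (3), for which KZ raise their questions. They reduce the conservativeness of the DRLM test with critical values calibrated by simulation for $k=25$. We give a closed form statistic that needs neither calibration nor the constants of Theorem 4. With $R=X'X+Y'Y$, the DRLM statistic is $(X'Y)^2/R$. Define
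$$ELM_h=\frac{(X'Y)^2}{R-\min(k-4,\,R/2)}.\tag{5}$$

**Theorem 5:** *In model (3) with $k\ge5$, $\Pr[ELM_h>c_1]\le\alpha$ for every $\alpha\in(0,1)$ and all $(\mu,D)$ with $\mu'D=0$. Moreover $ELM_h\ge DRLM$. For all $(\mu,D)$, $|\Pr[ELM_h>c_1]-G_1(\Delta^2)|\le Cr^{-1/4}$, where $C$ depends only on $\alpha$.*

**Proof.** See the Appendix. ∎

As in Guggenberger et al. (2019), the proof bounds a conditional distribution through a monotone likelihood ratio. The conditioning statistic is an approximation to the restricted maximum likelihood estimator of $(|\mu|^2+|D|^2)/2$.

In this model we can replace unbiasedness by the rotation invariance used by Andrews et al. (2006) and KZ. Call a test two-sided invariant if it depends on the data only through $(X'X,\,Y'Y,\,|X'Y|)$.

**Theorem 6:** *In model (3), let a two-sided invariant test have $\pi\le\alpha$ whenever $\mu'D=0$ and $|\mu|\le|D|$. At every alternative with $|\mu|\le|D|$ and $\Delta\le M$,*
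$$\pi\le G_1(\Delta^2)+Cr^{-1/5},$$
*where $C$ depends only on $(\alpha,M)$.*

**Proof.** See the Appendix. ∎

The condition $|\mu|\le|D|$ says that $Q_p(\theta_0)$ is at least as close to the infimum of $Q_p$ as to its supremum. On this range, the test based on (5) is nearly uniformly most powerful among two-sided invariant size correct tests, similar or not.

## 6 Conclusions

Double robust inference has a power envelope that depends on one non-centrality parameter, whatever the covariance matrix. For a scalar parameter, the score test with an unbiased variance estimator attains it. In the homoskedastic model, this amounts to subtracting $k-4$, but never more than half, from the denominator of the DRLM statistic.

The results have three limits. Optimality holds up to an error in $r$, and we have not evaluated the constants numerically. Tests that are not similar can have more power near other stationary points. Finally, the covariance matrix is treated as known. With $k$ fixed and under the local sequences of KZ, estimating it does not alter the limit distribution of the ELM statistic. We do not cover its estimation when $k$ grows with $T$ or when the misspecification is fixed.

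## Appendix: Lemmas and Proofs

A prime denotes transposition without conjugation, and $\|\cdot\|_F$ is the Frobenius norm. Constants $C$ depend only on the number of quadratic forms, on $\alpha$ and, where it appears, on $M$.

A non-singular linear recombination of the $A_j$ leaves $\Delta$, $r$, $\hat r$ and $ELM$ unchanged. When working at a fixed $\xi$, we therefore normalize $\Xi=I$ unless stated otherwise. Write $\eta=r^{-1/2}$, $z=x-\xi$ and $N=S-s(\xi)$. Then
$$\|A_j\|\le\eta,\qquad|A_j\xi|\le1,\qquad\|A_j\|_F^2\le2.\tag{6}$$
Error bounds for power functions and their gradients are trivial when $\eta$ exceeds a fixed constant, so in proving them we take $\eta$ small.

We use two standard facts about a real or complex quadratic polynomial $q$ of a standard normal vector. The first is the Poincaré inequality, $\operatorname{var}(q)\le E|\nabla q|^2$. The second follows from the moment generating function of a quadratic form:

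**(E)** If $E|q|^2\le C$ and $\|\nabla^2q\|\le C\eta$, then for each fixed $\lambda$, $Ee^{\lambda|q|}$ is bounded by a constant once $\eta$ is small.

### A.1 Lemmas

In Lemmas 1 and 2, $A_1,\dots,A_p$ are any linearly independent symmetric matrices, and $s$, $S$, $\Xi$ and $r$ are defined from them as in Section 2.

**Lemma 1.** *We have $E\|\hat\Xi-I\|^2\le C\eta^2$. On an extension of the probability space there is $Z\sim N(0,I_p)$ with $E|N-Z|^2\le C\eta^2$.*

**Proof.** Since $E|A_jx|^2\le2$, the first claim follows from the Poincaré inequality and (6).

For the second, put $w_j=A_j(\xi+z/2)$, so that $N_j=z'w_j-\operatorname{div}w_j$. Integration by parts gives, for smooth test functions $g$,
$$E[N_jg(N)]=\sum_iE[\tau_{ij}\,\partial_ig(N)],\qquad\tau_{ij}=(A_ix)'w_j.$$
By Proposition 3.1 of Ledoux et al. (2015), this identity implies that the squared quadratic Wasserstein distance between $N$ and $N(0,I_p)$ is at most $E\|\tau-I\|_F^2$. Now $E\tau=\Xi=I$, and $\operatorname{var}(\tau_{ij})\le C\eta^2$ by the Poincaré inequality. ∎

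The next lemma is the main step. It reduces an arbitrary test to a test in a $p$-dimensional normal location model.

**Lemma 2.** *Fix $\xi$ and a test $\varphi$ with power function $\pi$. Let $\mathcal F_t=\{y\in\mathbb C^n:s(y)=s(\xi)+t\}$. There is a test $\bar\varphi$ on $\mathbb R^p$ whose power function $\bar\pi(t)=E\bar\varphi(Z+t)$ satisfies $\bar\pi(0)=\pi(\xi)$ and, for all real $t$ with $|t|\le M$:*

**a.** *If $\pi$ equals a constant $\pi_t\in[0,1]$ on $\mathcal F_t$, then $|\bar\pi(t)-\pi_t|\le C\eta^{1/2}$.*

**b.** *If $\nabla\pi=0$ on $\mathcal F_t$, then $|\nabla\bar\pi(t)|\le C\eta^{1/2}$.*

**Proof.** With $Z$ from Lemma 1, let $\bar\varphi(Z)=E[\varphi(x)\mid Z]$. Then
$$\bar\pi(t)=E[\varphi(x)e^{t'Z-t't/2}],$$
which defines $\bar\pi$ on $\mathbb C^p$ and gives $\bar\pi(0)=\pi(\xi)$. For $u\in\mathbb C^n$, regard $e_u=\exp(u'z-u'u/2)$ as an element of the complex $L^2$ space of $z$. Then
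$$\pi(\xi+u)=E[\varphi\,e_u],\qquad\langle e_u,e_v\rangle=\exp(u'\bar v).\tag{7}$$
Throughout the proof, $a$ ranges over the ball $|a|\le M+2$ in $\mathbb C^p$.

*Step 1: a complex normal prior.* Let $|A_j|=(A_j^2)^{1/2}$ and $B=\sum_j|A_j|$. Inverses of $B$ are taken on its range, which contains the range of each $A_j$. Put
$$L_0=B^{1/2},\qquad L_j=\tfrac12A_jB^{-1/2}\quad(j\ge1).$$
From $|A_j|\le B$ we get $|A_j|^{1/2}B^{-1}|A_j|^{1/2}\le I$, and hence $L_jL_j'\le\frac14|A_j|$. By (6),
$$\|L_i\|^2\le C\eta,\qquad\|L_iL_i'\|_F\le C,\qquad i=0,\dots,p.\tag{8}$$
Let $\zeta$ have independent standard complex normal elements, so $E\zeta\zeta'=0$ and $E\zeta\bar\zeta'=I$. Define
$$v_0=L_0\zeta,\qquad v_j=A_j\xi+L_j\bar\zeta,\qquad u(a)=v_0+\sum_{j=1}^pa_jv_j.$$
Write $A=A(a)$ and $b=A\xi$. Then $u(a)$ has mean $b$ and $E(u(a)-b)(u(a)-b)'=A$. Although $A$ may be indefinite, it acts as a covariance matrix:
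$$E_\zeta\exp(v'u(a))=\exp(v'b+\tfrac12v'Av).\tag{9}$$
Since $\|e_u\|=e^{|u|^2/2}$ and $|u(a)|^2\le C+C\eta|\zeta|^2$, the variable $\sup_a\|e_{u(a)}\|$ is integrable. This justifies the interchanges of expectations and derivatives below.

*Step 2: its marginal likelihood.* We claim that $\Lambda_a=E_\zeta e_{u(a)}$ equals
$$\det(I+A)^{-1/2}\exp\{\tfrac12z'z-\tfrac12(z-b)'(I+A)^{-1}(z-b)\}.$$
For real $a$, this expression is the likelihood ratio of $N(b,I+A)$ to $N(0,I)$. By (7) and (9), it has the same inner product as $\Lambda_a$ with each $e_v$, $v\in\mathbb R^n$. These functions span a dense subspace, which proves the claim for real $a$. It follows for complex $a$ by analyticity.

With $H=(I+A)^{-1}$,
$$\log\Lambda_a=a'N+\tfrac12\{\operatorname{tr}A-\log\det(I+A)\}-\tfrac12z'A^2Hz-b'AHz-\tfrac12b'Hb.$$
By (6), the last four terms equal $\frac14\operatorname{tr}A^2$, $-\frac12\operatorname{tr}A^2$, $0$ and $-\frac12b'b$, up to errors with $L^2$ norm at most $C\eta$. These values sum to $-\frac12a'\Xi a=-\frac12a'a$. By Lemma 1, $\log\Lambda_a$ is thus within $C\eta$ of $a'Z-\frac12a'a$ in $L^2$. The inequality $|e^y-e^w|\le|y-w|(|e^y|+|e^w|)$, the Cauchy–Schwarz inequality and (E) now give
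$$|E[\varphi\Lambda_a]-\bar\pi(a)|\le C\eta.\tag{10}$$

*Step 3: moving the prior onto $\mathcal F_t$.* Define $\rho$ by
$$s(\xi+u(a))=s(\xi)+a+\rho(a).$$
Each $\rho_j$ is a polynomial in $a$ of degree at most two, with random coefficients. Because $\Xi=I$,
$$E\rho_j(a)=\xi'A_jA\xi+\tfrac12\operatorname{tr}(A_jA)+\tfrac12b'A_jb-a_j=\tfrac12b'A_jb,$$
whose modulus is at most $C\eta$. The Poincaré inequality, (6) and (8) give
$$\operatorname{var}\rho_j(a)\le C\eta\,E|A_j(\xi+u(a))|^2\le C\eta.$$
The coefficients of $\rho$ are fixed linear combinations of its values at finitely many points. Hence the sum $\epsilon$ of their moduli satisfies $E\epsilon^2\le C\eta$.

Choose $C_1$ such that $\rho$ and its derivative are bounded by $C_1\epsilon$ on $|a|\le M+1$, and let $\mathcal G=\{C_1\epsilon\le\frac12\}$. Then $\Pr(\mathcal G^c)\le C\eta$. On $\mathcal G$, the map $a\mapsto t-\rho(a)$ is a contraction of the closed unit ball around $t$. Its fixed point $t^*$ is measurable and satisfies
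$$\xi+u(t^*)\in\mathcal F_t,\qquad|t^*-t|\le C_1\epsilon.$$

*Step 4: the cost of the move.* For $w\in\mathbb C^p$ with $|w|\le1$, let
$$d=1_{\mathcal G}\,e_{u(t^*+w)}-e_{u(t+w)}.$$
Tildes denote an independent copy, so that $\|E_\zeta d\|^2=E\langle d,\tilde d\rangle$. Put $J=\sum_{i,l=0}^p|v_i'\overline{\tilde v_l}|$. By (8),
$$\|L_i'L_l\|\le C\eta,\qquad\|L_i'L_l\|_F^2=\operatorname{tr}(L_iL_i'L_lL_l')\le C.$$
So (E) applies to each $v_i'\overline{\tilde v_l}$, and $Ee^{\lambda J}\le C$ for fixed $\lambda$.

By (7), the function $(a,\tilde a)\mapsto\langle e_{u(a)},e_{\tilde u(\tilde a)}\rangle$ and its first two derivatives are bounded by $Ce^{CJ}$. On $\mathcal G\cap\tilde{\mathcal G}$, the quantity $\langle d,\tilde d\rangle$ is a mixed second difference of this function, with increments at most $C_1\epsilon$ and $C_1\tilde\epsilon$. Therefore
$$|\langle d,\tilde d\rangle|\le C\epsilon\tilde\epsilon\,e^{CJ}.$$
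On the remaining events, $\langle d,\tilde d\rangle$ is a first difference or a single value. The same bound holds there, because $1_{\mathcal G^c}\le2C_1\epsilon$. The Cauchy–Schwarz inequality and independence give
$$\|E_\zeta d\|^2\le C\,E\epsilon^2\le C\eta.$$

Together with (7) and (10), this shows that the holomorphic function
$$g(w)=E_\zeta[1_{\mathcal G}\,\pi(\xi+u(t^*+w))]$$
is within $C\eta^{1/2}$ of $\bar\pi(t+w)$ on $|w|\le1$. In case a, $g(0)=\pi_t\Pr(\mathcal G)$, which proves the claim. In case b, $\nabla g(0)=0$, and Cauchy's inequality proves the claim. ∎

The proof of the last lemma uses the Riccati comparison method for Bessel functions, see Segura (2011).

**Lemma 3.** *Let $b\ge1$ and $F(w)=\sum_{j\ge0}w^j/\{j!\,b(b+1)\cdots(b+j-1)\}$. For $\lambda\ge0$, $a\ge0$ and $\kappa>0$, the function*
$$y\mapsto\log F(\lambda y(\kappa+ay))+(b+1)\log(\kappa+ay)$$
*is concave on $(0,\infty)$.*

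**Proof.** The case $\lambda=0$ is clear. Let $\varrho=wF'/F$ and $v=w\,d\varrho/dw$. These are the mean and variance of the distribution on the integers that is proportional to the terms of $F$. So $\varrho$ increases with $w$, and both $\varrho$ and $v$ tend to zero with $w$.

The equation $wF''+bF'=F$ gives $w=v+\varrho^2+(b-1)\varrho$. Since $dw/d\varrho=w/v$,
$$\frac{dv}{d\varrho}=H(\varrho,v):=\frac{\varrho(\varrho+b-1)}{v}-2\varrho-b+2,$$
and $H$ decreases in $v$. Put $\beta=b+1$ and $v_0=\varrho(\varrho+\beta)/(2\varrho+\beta)$. Then
$$H(\varrho,v_0)=1-\frac{2\varrho}{\varrho+\beta}\le1-\frac{2\varrho(\varrho+\beta)}{(2\varrho+\beta)^2}=\frac{dv_0}{d\varrho}.$$
Thus $v-v_0$ decreases wherever it is positive. Since it starts at zero, $v\le v_0$.

With $q=ay/(\kappa+ay)$, the second derivative of the function in the lemma, multiplied by $y^2$, is
$$(1+q)^2v-(1+q^2)\varrho-\beta q^2.$$
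Replacing $v$ by $v_0$ bounds this by $-\{(1-q)\varrho-\beta q\}^2/(2\varrho+\beta)\le0$. ∎

### A.2 Proof of Theorem 1

We first show that an entire function $f$ that vanishes on $\mathcal H_0$ vanishes on the complex zero set $\mathcal N_{\mathbb C}$ of $s$. By Assumption 1 we can use linear coordinates $\xi=(\mu,D,\nu)$. The polynomial map
$$\mathcal P(\mu,E,\nu)=(\mu,\ (\mu'\mu\,I_k-\mu\mu')E,\ \nu)$$
sends $\mathbb R^n$ into $\mathcal N$ and $\mathbb C^n$ into $\mathcal N_{\mathbb C}$. Its image contains every zero of $s$ with $\mu'\mu\ne0$, as we see by taking $E=D/\mu'\mu$.

Such zeros are dense in both sets. If $\mu=0$, we can move $\mu$ to a small non-zero vector in the kernel of $D'$, since $k>m$. If $\mu\ne0$, choose $e$ with $\mu'e\ne0$. Then move $\mu$ to a nearby $\tilde\mu$ with $\tilde\mu'\tilde\mu\ne0$, and move $D$ to $D-e\tilde\mu'D/\tilde\mu'e$.

By Assumption 2, $f\circ\mathcal P$ therefore vanishes on a non-empty open subset of $\mathbb R^n$, and hence on $\mathbb C^n$. By density, $f=0$ on $\mathcal N_{\mathbb C}$.

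For a similar test, take $f=\pi-\alpha$. For an unbiased test, $\pi\ge\alpha$ on the dense complement of $\mathcal H_0$, and hence everywhere. So $\pi=\alpha$ on $\mathcal H_0$, and each point of $\mathcal H_0$ is a minimum of $\pi$. Now take for $f$ each partial derivative of $\pi$. ∎

### A.3 Proof of Theorem 2

Let $h=s(\xi)$, so $|h|=\Delta$. By Theorem 1 we may assume $\Delta>0$. Apply Lemma 2 with $t=-h$, for which $\mathcal F_t=\mathcal N_{\mathbb C}$. Put $\psi=\bar\varphi(Z-h)$, $Z_1=h'Z/\Delta$ and $L(y)=e^{\Delta y-\Delta^2/2}$. Then $\pi(\xi)=E[\psi L(Z_1)]$.

For a similar test, Theorem 1 and Lemma 2 give $|E\psi-\alpha|\le C\eta^{1/2}$. For an unbiased test they also give $|E[\psi Z_1]|\le C\eta^{1/2}$. For any numbers $a$ and $b$,
$$\pi(\xi)\le E\{L(Z_1)-a-bZ_1\}_++a\,E\psi+b\,E[\psi Z_1].$$
For part a, take $a=L(z_\alpha)$ and $b=0$. The first term then equals $\Phi(\Delta-z_\alpha)-a\alpha$. For part b, let $a+by$ be the chord of the convex function $L$ through $y=\pm\sqrt{c_1}$. The first term then equals $G_1(\Delta^2)-a\alpha$. In both cases $a$ and $b$ are bounded by a constant that depends only on $\alpha$. ∎

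### A.4 Proof of Theorem 3

By Lemma 1, the event
$$\mathcal E=\{|N-Z|\le\eta^{1/2},\ \|\hat\Xi-I\|\le\eta^{1/2}\}$$
has probability at least $1-C\eta$. Let $c\in[c_m/2,2c_m]$. On $\mathcal E$, the events $\{ELM>c\}$ and $\{|Z+s(\xi)|^2>c\}$ can differ only if $|Z+s(\xi)|$ is within $C\eta^{1/2}$ of $\sqrt c$. This has probability at most $C\eta^{1/2}$, since the normal density is bounded. Hence
$$|\Pr[ELM>c]-\Pr[\chi^2(m,\Delta^2)>c]|\le C\eta^{1/2},\qquad c\in[c_m/2,2c_m].\tag{11}$$
For the DRLM statistic, repeat the argument with $\hat\Xi+K$ in place of $\hat\Xi$, using $0\le K\le\Xi$. ∎

### A.5 Proof of Theorem 4

*Step 1: an exact identity.* For a smooth function $w(x)$, define
$$\mathcal L_jw=\tfrac12(x-\nabla)'A_j(x-\nabla)w=S_jw-(A_jx)'\nabla w+\tfrac12\operatorname{tr}(A_j\nabla^2w).$$
Integration by parts gives $E_\xi[(x_i-\partial_i)w]=\xi_iE_\xi w$. Let $P(x)$ be an $m\times m$ matrix function whose derivatives up to order four grow at most polynomially. Then
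$$E_\xi\sum_{i,j}\mathcal L_i\mathcal L_jP_{ij}=s(\xi)'\,E_\xi[P]\,s(\xi).\tag{12}$$

*Step 2: the normal location model.* Let $H$ be smooth and non-decreasing, equal to zero on $(-\infty,-1]$ and to one on $[0,\infty)$. For small $\epsilon$, consider
$$h_\epsilon(y)=\epsilon+(1-2\epsilon)H\Big(\frac{y-c_\epsilon}{\epsilon}\Big),\qquad h^+_\epsilon(y)=\epsilon+H\Big(\frac{y-c^+_\epsilon}{\epsilon}\Big).$$
Choose $c_\epsilon$ and $c^+_\epsilon$ so that both functions have mean $\alpha$ under $\chi^2(m)$. These thresholds are within $C\epsilon$ of $c_m$. For either function $h$, put
$$\omega(y)=\tfrac14e^{y/2}\int_y^\infty u^{-m/2}\int_u^\infty v^{m/2-1}e^{-v/2}\{h(v)-\alpha\}\,dv\,du.$$
The inner integral is non-negative, because $h$ is non-decreasing with mean $\alpha$. So $\omega\ge0$. The formula for the Laplacian of a radial function, applied to $e^{-|S|^2/2}\omega(|S|^2)$, gives
$$\sum_i(S_i-\partial/\partial S_i)^2\,\omega(|S|^2)=h(|S|^2)-\alpha.$$
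We also have
$$|\omega^{(q)}(y)|\le C(1+y)^{-1-q}\epsilon^{-(q-2)_+},\qquad q=0,\dots,4.\tag{13}$$
To verify (13), consider three ranges of $y$.

- Near zero, $h$ is constant, and the inner integral is minus the integral over $(0,u)$. This is $u^{m/2}$ times a smooth function, so the derivatives of $\omega$ are bounded.
- On a compact interval away from zero, $\omega^{(q)}$ involves at most $(q-2)_+$ derivatives of $h$.
- For large $y$, $\omega(y)$ is a constant times $\int_0^\infty\!\int_0^\infty(y+u)^{-m/2}(y+u+v)^{m/2-1}e^{-(u+v)/2}\,dv\,du$. Differentiating under the integral gives the stated decay.

*Step 3: the test.* Let $\chi$ be smooth with values in $[0,1]$, equal to one on $[0,2m]$ and to zero on $[3m,\infty)$. Let $\beta\ge0$ be smooth and supported in $[-1,1]$, with $\sum_{l\in\mathbb Z}\beta(l+\cdot)=1$. For positive definite $V$, put
$$\eta(V)=\{\operatorname{tr}(V^{-1}\Gamma)\}^{1/2},\qquad\chi_l(V)=\chi(\operatorname{tr}(V^{-1}K))\,\beta(l+\log\eta(V)),$$
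and put $\chi_l(V)=0$ for other $V$. On the support of $\chi_l$ we have $V\ge K/(3m)>0$, so $\chi_l$ is smooth.

Let $\epsilon_l=\kappa e^{-l/2}$, and let $\omega_l$ correspond to $h_{\epsilon_l}$. With $\kappa\ge2$ and $l_0$ to be chosen, define
$$P=\sum_{l\ge l_0}\chi_l(\hat\Xi)\,\omega_l(ELM)\,\hat\Xi^{-1},\qquad\varphi^*=\alpha+\sum_{i,j}\mathcal L_i\mathcal L_jP_{ij}.\tag{14}$$
The sum defining $P$ is locally finite. On the support of its $l$-th term, $\hat\Xi^{-1}$ is bounded and $1/\epsilon_l$ is bounded by a polynomial in $|x|$ that does not depend on $l$. So (12) applies. Since $P$ is positive semi-definite, $E_\xi\varphi^*\ge\alpha$, with equality on $\mathcal N$. It remains to show that $\varphi^*\in[0,1]$.

*Step 4: a pointwise bound.* Fix $x$, and call $l\ge l_0$ active if $\hat\Xi(x)$ lies in the support of $\chi_l$. If no $l$ is active, then $\varphi^*(x)=\alpha$. Otherwise at most three are active.

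Definition (14) is invariant under linear recombinations of the $A_j$, so in this step we normalize $\hat\Xi(x)=I$. With $\hat\eta=\eta(\hat\Xi(x))$,
$$\|A_j\|\le\hat\eta,\qquad|A_jx|^2\le1+3m,\qquad\|A_j\|_F^2\le6m.$$
Call $x'A_{j_1}\cdots A_{j_q}x$ and $\operatorname{tr}(A_{j_1}\cdots A_{j_q})$ words of length $q$. For $q\ge2$, their modulus is at most $C\hat\eta^{q-2}$. For active $l$,
$$e^{-1/2}\kappa\hat\eta^{1/2}\le\epsilon_l\le e^{1/2}\kappa\hat\eta^{1/2}.\tag{15}$$
In particular $\hat\eta\le\epsilon_l\le1$ when $l_0$ is large.

For a function $F(S,V)$, let $\ell_jF=S_jF-\sum_iV_{ij}\,\partial F/\partial S_i$. Let $|F|_q$ be the largest modulus, at the point $(S(x),I)$, of its derivatives of order at most $q$. The identity
$$(A_jx)'\nabla S_i-\tfrac12\operatorname{tr}(A_j\nabla^2S_i)=\hat\Xi_{ij}$$
and the chain rule give
$$\mathcal L_j\{F(S,\hat\Xi)\}=\ell_jF+\mathcal R_jF.$$
Here $\mathcal R_jF$ is a linear combination of products $w\dot F$, where $w$ is a word of length at least three and $\dot F$ is a first or second derivative of $F$. The number of terms and their coefficients depend only on $m$. Hence $|\mathcal R_jF|\le C\hat\eta|F|_2$.

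Now let $F$ be an element of $\chi_l(V)\omega_l(S'V^{-1}S)V^{-1}$ for an active $l$. The derivatives of $\chi_l$ at $V=I$ are bounded by constants, since $\|\Gamma\|\le\operatorname{tr}\Gamma$ and $\operatorname{tr}K\le3m$. By (13),
$$|F|_q\le C(1+|S|)^{-2}\epsilon_l^{-(q-2)_+}.$$
We have
$$\mathcal L_i\mathcal L_jF=\ell_i\ell_jF+\mathcal R_i(\ell_jF)+\mathcal L_i(\mathcal R_jF).$$
The second term is at most $C\hat\eta(1+|S|)|F|_3\le C\hat\eta/\epsilon_l$ in modulus. For the third term, use the product rule
$$\mathcal L_i(w\dot F)=w\,\mathcal L_i\dot F+(\mathcal L_iw-S_iw)\dot F+(\nabla w)'A_i\nabla\dot F.$$
Its last two parts consist of words of length at least four, multiplied by derivatives of $F$ of order at most three. So the third term is at most
$$C\hat\eta\{(1+|S|)|F|_3+\hat\eta|F|_4\}\le C\hat\eta/\epsilon_l$$
in modulus. Summing over $i$, $j$ and $l$, and using Step 2 and (15), we obtain
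$$\varphi^*=\alpha\Big(1-\sum_{l\ge l_0}\chi_l\Big)+\sum_{l\ge l_0}\chi_l\,h_{\epsilon_l}(ELM)+\mathrm{err},\qquad|\mathrm{err}|\le C\hat\eta^{1/2}/\kappa,\tag{16}$$
where $C$ does not depend on $\kappa$.

Choose $\kappa$ so large that, by (15), $|\mathrm{err}|\le\epsilon_l$ for every active $l$. Then choose $l_0$ so large that $\epsilon_{l_0}\le\min(\alpha,1-\alpha)$ and Step 2 applies. Since $h_\epsilon$ takes values in $[\epsilon,1-\epsilon]$, (16) gives $\varphi^*\in[0,1]$. This proves part b.

*Step 5: parts a and c.* Repeat the construction with $h^+_\epsilon$, and call the result $\varphi^+$. By (16), $\varphi^+\ge0$ everywhere. When $\hat r\ge r_0:=e^{2l_0}$, we have $\sum_{l\ge l_0}\chi_l=1$ and $\hat\eta^{1/2}=\hat r^{-1/4}$. If in addition $ELM>c_m+C_0\hat r^{-1/4}$ with $C_0$ large, then $h^+_{\epsilon_l}(ELM)=1+\epsilon_l$ for all active $l$, so $\varphi^+\ge1$. The test in part a is thus at most $\varphi^+$, whose mean on $\mathcal N$ is $\alpha$. This proves part a.

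For part c, normalize $\Xi=I$ again. Then $\operatorname{tr}K\le m$ and $\operatorname{tr}\Gamma\le m^2\eta^2$. On the event $\mathcal E$ of Section A.4, for small $\eta$, we therefore have $\hat r\ge r/(2m^2)\ge r_0$. On this event both tests are within $C\eta^{1/2}$ of $1\{ELM>c_m\}$, unless $|ELM-c_m|\le C\eta^{1/2}$. The claim follows from (11). ∎

### A.6 Proof of Theorem 5

Let $\kappa=k-4$, $b=k/2$ and $U_\pm=|X\pm Y|^2/2$. Then $R=U_++U_-$ and $S=(U_+-U_-)/2$. When $\mu'D=0$, $U_+$ and $U_-$ are independent non-central $\chi^2(k)$ variables with a common non-centrality parameter, say $4\lambda$. With $F$ as in Lemma 3, their joint density is proportional to
$$(U_+U_-)^{b-1}e^{-R/2}F(\lambda U_+)F(\lambda U_-).$$
We prove the $\chi^2(1)$ bound conditionally on each of two regions.

*The region $R\le2\kappa$.* Write $U_\pm=R(1\pm\tau)/2$. By Lemma 3 with $a=0$, the product $F(\lambda U_+)F(\lambda U_-)$ is log-concave in $\tau$. It is also even, so it is non-increasing in $|\tau|$. So is $(1-\tau^2)e^{\tau^2}$.

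Given $R$, the density of $\tau$ divided by $e^{-(k-2)\tau^2/2}$ is therefore non-increasing in $|\tau|$. Hence $(k-2)\tau^2$ is stochastically dominated by $\chi^2(1)$. Finally,
$$ELM_h=R\tau^2/2\le(k-2)\tau^2.$$

*The region $R>2\kappa$.* There are unique $a>0$ and $\tau\in(-1,1)$ with
$$U_\pm=(1\pm\tau)\{\kappa+a(1\pm\tau)\}.$$
Indeed, the sum of the positive roots of the two equations $y(\kappa+ay)=U_\pm$ decreases strictly in $a$, from $R/\kappa>2$ to zero. In these coordinates,
$$S=(\kappa+2a)\tau,\qquad R-\kappa=\kappa+2a+2a\tau^2,$$
so $ELM_h\le(\kappa+2a)\tau^2$.

Put $\gamma=(2a-\kappa)/(2a+\kappa)$ and $q=a/(a+\kappa)$. The Jacobian of the change of variables has modulus $2(\kappa+2a)(1-\gamma\tau^2)$, and
$$U_+U_-=(\kappa+a)^2(1-\tau^2)(1-q^2\tau^2).$$
Given $a$, the density of $\tau$ is therefore proportional to
$$e^{-(\kappa+2a)\tau^2/2}\;\Big[F(\lambda U_+)F(\lambda U_-)(1-q^2\tau^2)^{b+1}\Big]\;\Big[(1-\tau^2)e^{\tau^2}\Big]^{b-2}\;\Big[\frac{(1-\gamma\tau^2)(1-\tau^2)}{(1-q^2\tau^2)^2}\Big].$$
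Each bracket is non-increasing in $|\tau|$. The first is even and, by Lemma 3, log-concave. The second was treated above.

For the third, the logarithmic derivative with respect to $\tau^2$ is $2\psi(q^2)-\psi(\gamma)-\psi(1)$, where $\psi(t)=t/(1-t\tau^2)$. The function $\psi$ is increasing and convex on $t\le1$, and $q^2\le(1+\gamma)/2$. So this derivative is not positive.

Given $a$, the variable $(\kappa+2a)\tau^2$ is thus stochastically dominated by $\chi^2(1)$. This proves the size claim.

The denominator in (5) is at most $R$, so $ELM_h\ge DRLM$. It equals $\max\{\hat\Xi+4,(\hat\Xi+k)/2\}$. Since $k\le\Xi=r$, this is $\Xi\{1+O(\eta^{1/2})\}$ on $\mathcal E$. The power claim follows as in Section A.4. ∎

### A.7 Proof of Theorem 6

We use the scaling of (3), so $\Xi=r$. We may assume that $r$ is large.

*The case $k\ge r^{4/5}$.* Each homogeneous term in the Taylor series of $\pi$ at zero is invariant under orthogonal transformations of $\mathbb R^k$. By the first fundamental theorem for the orthogonal group, it is a polynomial in the three quadratic forms $(\mu'\mu/2,\,D'D/2,\,\mu'D)$. So $\pi$ is constant on their complex level sets.

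Apply Lemma 2 to these three forms. Their linear combinations have matrices $H\otimes I_k$, so their information index is at least $k/2$. The covariance matrix of their unbiased estimators is
$$\Xi_3=\begin{pmatrix}|\mu|^2+k/2&0&s\\0&|D|^2+k/2&s\\s&s&r\end{pmatrix}.$$
The vector $d=\Xi_3^{-1/2}(0,0,s)'$ therefore satisfies
$$|d|^2=\Delta^2\Big(1-\frac{\Delta^2}{|\mu|^2+k/2}-\frac{\Delta^2}{|D|^2+k/2}\Big)^{-1}=\Delta^2+O(1/k).$$
The level set $\mathcal F_{-d}$ contains a real point with the same $|\mu|$ and $|D|$ and with $\mu'D=0$, where $\pi\le\alpha$. The level set $\mathcal F_{-2d}$ contains $(\mu,-D)$, where the power equals $\pi(\xi)$. By Lemma 2,
$$\bar\pi(-d)\le\alpha+Ck^{-1/4},\qquad\pi(\xi)\le\tfrac12\{\bar\pi(0)+\bar\pi(-2d)\}+Ck^{-1/4}.$$
The Neyman–Pearson test of the midpoint $-d$ against the equal mixture of $0$ and $-2d$ is the two-sided normal test. Hence
$$\pi(\xi)\le G_1(|d|^2)+Ck^{-1/4}\le G_1(\Delta^2)+Cr^{-1/5}.$$

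*The case $k<r^{4/5}$.* Write $(\mu\pm D)/\sqrt2=a_\pm e_\pm$, with $a_\pm\ge0$ and $e_\pm$ unit vectors. Interchanging $a_+$ and $a_-$ preserves $|\mu|$ and $|D|$ and reverses the sign of $s=(a_+^2-a_-^2)/2$. It therefore preserves the power.

Since $|\mu|\le|D|$, we can take $e_+'e_-\le0$. The midpoint of the two alternatives then satisfies H$_0$. Its squared distance to each of them is $d^2=(a_+-a_-)^2/2$, so the Neyman–Pearson lemma gives $\pi(\xi)\le G_1(d^2)$.

From $a_+^2+a_-^2=r-k$ we get
$$s^2=d^2(r-k-d^2),\qquad d^2\le(r-k)/2.$$
Thus $d^2\le2s^2/(r-k)\le C$, and
$$d^2=\Delta^2\,\frac{r}{r-k-d^2}=\Delta^2+O(r^{-1/5}).$$
Since $G_1$ is Lipschitz, the bound follows. ∎
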